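\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\disc}{\operatorname{disc}}

\begin{document}

\title{Linear Bound for Unit Values of Cyclotomic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha\neq 0$ be an algebraic integer of degree $d$ that is not a root of unity. We show that $\Phi_n(\alpha)$ is a unit for at most $(\frac12+o(1))d$ values of $n$, where the earlier bounds were superlinear. If no conjugate of $\alpha$ lies on the unit circle, the bound drops to $d^{1/2+o(1)}$, and this exponent is optimal. The linear bound also holds for the number of terms $\alpha^n-1$ without a primitive divisor.
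\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be a nonzero algebraic integer of degree $d$, and let $\Phi_n$ be the $n$-th cyclotomic polynomial. Write $\U(\alpha)$ for the set of $n\geq1$ such that $\Phi_n(\alpha)$ is a unit, and $U(\alpha)$ for its cardinality. Let $E(\alpha)$ be the number of $n\geq 1$ such that $\alpha^n-1$ is a unit, and let $E_0(\alpha)$ be the largest $n\geq0$ such that $\alpha^j-1$ is a unit for all $1\leq j\leq n$. Since $\Phi_n(x)$ divides $x^n-1$, we have
\[ E_0(\alpha)\leq E(\alpha)\leq U(\alpha). \]

If $\alpha$ is not a root of unity, these numbers are bounded in terms of $d$ alone \cite{Sc,St77}. The problem of how fast they can grow with $d$ goes back to Silverman \cite{Si}. It arises in the theory of unit equations: when $\alpha$ is a unit, $E(\alpha)$ counts the exceptional units among its positive powers, and long runs of these feed Lenstra's criterion for Euclidean fields \cite{Le}. It also arises in dynamics, since the norm of $\alpha^n-1$ is, up to sign, the Lefschetz number of the $n$-th iterate of a map of the $d$-torus. To our knowledge the best upper bounds so far are the following \cite{Si,St12}. Throughout, the constants implied by $\ll$ and $O$ are absolute and effective.

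\begin{thm}[Silverman, Stewart]
Let $d\geq3$. If $\alpha$ is a unit and not a root of unity, then
\[ U(\alpha)\ll d^{\,1+0.7/\log\log d}. \]
For every $\alpha$ we have $E_0(\alpha)\ll d\,(\log d)^4/(\log\log d)^3$.
\end{thm}

\noindent These estimates leave open whether any of the three numbers is $O(d)$. Our main theorem shows that all three are. It also shows that only the conjugates on the unit circle can push them above $d^{1/2+o(1)}$. Let $M(\alpha)$ be the Mahler measure and $\varphi$ the Euler function. Recall that $\alpha$ is \textbf{reciprocal} if it is conjugate to $\alpha^{-1}$.

\begin{thm}\label{main}
Let $\alpha\neq0$ be an algebraic integer of degree $d$ that is not a root of unity, and let $r$ be the number of its conjugates of modulus one. One can remove at most $r/2$ elements from $\U(\alpha)$ so that the remaining set $\N$ satisfies
\begin{equation}\label{mainsum}
\sum_{n\in\N}\varphi(n)\ll d\left(1+\frac{\log 3d}{\log M(\alpha)}\right)^2 .
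\end{equation}
Consequently
\[ U(\alpha)\leq \frac r2+O\big(\sqrt d\,(\log 3d)^4\big), \]
and if $\alpha$ is not reciprocal then $U(\alpha)\ll\sqrt d\,\log 3d$.
\end{thm}

\noindent In the other direction, Mossinghoff, Pinner and Vaaler \cite{MPV} found examples with
\[ U(\alpha)\geq \pi\sqrt{d/3}+O(\log d). \]
The appendix gives non-reciprocal examples of this size in every large degree. So for non-reciprocal numbers, and more generally for numbers with $r\leq\sqrt d$, the maximal growth of $E_0$, $E$ and $U$ is $d^{1/2+o(1)}$. We do not determine the exponent when $r$ is large, as it is for Salem numbers.

Stewart \cite{St12,St13} studied the maximum $e(d)$ of $E_0(\alpha)$ over all nonzero algebraic integers of degree $d$, roots of unity included. On the basis of computations in low degree he suggested that $e(d)<d$ for $d\geq7$. We confirm this for all $d$ beyond an effective threshold, which we have not computed.

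\begin{cor}\label{stewart}
We have $e(d)\leq d/2+O(\sqrt d\,(\log 3d)^4)$. For odd $d\geq 5$,
\[ \sqrt d\ll e(d)\ll\sqrt d\,\log d. \]
\end{cor}

\noindent For even $d$ little can be saved, because roots of unity give $e(d)\gg d\log\log d/\log d$ for infinitely many $d$.

Call $n$ a \textbf{missing period} of a map if no point has least period $n$.

\begin{cor}\label{torus}
Let $f:\T^d\to\T^d$ be continuous. Suppose that its action $A$ on $H_1(\T^d;\Z)$ is not nilpotent and that no eigenvalue of $A$ is a root of unity. Then $f$ has at most $d/2+O(\sqrt d\,(\log 3d)^4)$ missing periods. If no eigenvalue has modulus one, then there are $O(\sqrt d\,(\log 3d)^4)$ missing periods, and the largest is $O(d\,(\log 3d)^9)$.
\end{cor}

\noindent The last two bounds are sharp up to the logarithms, already for linear Anosov maps.

The method also gives a counting version of Zsigmondy's theorem in number fields. For an algebraic number $\gamma$, a prime $\mathfrak p$ of $\Q(\gamma)$ is a \textbf{primitive divisor} of $\gamma^n-1$ if $\gamma$ is a unit at $\mathfrak p$ and has order exactly $n$ modulo $\mathfrak p$. The known uniform bounds for the largest $n$ without a primitive divisor are exponential in the degree (see Section \ref{previous}).

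\begin{thm}\label{zsig}
Let $\gamma\neq0$ be an algebraic number of degree $d$ that is not a root of unity, with $r$ conjugates of modulus one. The number of $n\geq1$ such that $\gamma^n-1$ has no primitive divisor is at most
\[ \frac r2+O\left(\frac{d}{\sqrt{\log\log 3d}}\right). \]
\end{thm}

The strategy has a parallel in Yazdi's lower bound for pseudo-Anosov dilatations \cite{Ya}. To find an iterate with a useful Lefschetz number, he writes the Lefschetz numbers as power sums of eigenvalues, averages over many iterates against a positive kernel, and lets Dobrowolski's theorem supply the growth. We work on the torus, where it is the logarithm of the Lefschetz number that expands in power sums. The logarithm of the norm of $\Phi_n(\alpha)$ equals $\varphi(n)\log M(\alpha)$ plus a series in power sums, and for $n\in\U(\alpha)$ the two parts must cancel. We add these relations over $\U(\alpha)$ before estimating anything. The main terms then accumulate linearly, while a positive definite kernel bounds the sum of the series by a square root. This fails only when a conjugate on the unit circle is extremely close to a root of unity, and each complex conjugate pair can do that for just one $n$.

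\section{Background}

\noindent Throughout, $\gamma\neq0$ is an algebraic number of degree $d$ that is not a root of unity. Let
\[ P(x)=a\prod_{i=1}^d(x-\gamma_i) \]
be its minimal polynomial over $\Z$, with coprime coefficients and $a>0$. We let $r$ be the number of $i$ with $|\gamma_i|=1$, and we put $\ell=\log 3d$.

\subsection{Mahler measure}\hfill\\

For $G=b\prod(x-z_i)\in\Z[x]$ put $m(G)=\log|b|+\sum\log\max(1,|z_i|)$. We write $m=m(P)=\log M(\gamma)$. The absolute logarithmic height of $\gamma$ is $m/d$. We use two lower bounds \cite{Do,Sm}, the first in a weakened form. Both are trivial when $a\geq2$.

\begin{thm}[Dobrowolski]\label{dob}
We have $m\gg\ell^{-3}$.
\end{thm}

\begin{thm}[Smyth]\label{smyth}
If $\gamma$ is not reciprocal, then $M(\gamma)>1.32$.
\end{thm}

\noindent If $|\gamma_i|=1$, then $\gamma_i^{-1}=\overline{\gamma_i}$ is a root of $P$. Hence $r=0$ for non-reciprocal numbers.

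\subsection{Previous bounds}\label{previous}\hfill\\

Earlier work goes in two directions. The first bounds the largest bad index. Schinzel \cite{Sc} proved that $\gamma^n-1$ has a primitive divisor once $n$ is large in terms of $d$, and Stewart \cite{St77} made this explicit. In the version of Bilu and Luca \cite{BL} it suffices that $n\geq\max(2^{d+1},10^{30}d^9)$. For units the exponential term is not needed: the elements of $\U(\alpha)$ are at most $e^{452}d^{67}$ by \cite{St77}, and at most $d^{3+o(1)}$ by \cite{St12}. Yap \cite{Yap} obtained polynomial bounds for $S$-integral roots of unity by allowing one exceptional Galois orbit for each finite place in $S$. The second direction counts the bad indices, and it began with \cite{Si}. That a single conjugate cannot be close to many roots of unity is already used in \cite{Si} and \cite{Yap}.

Our tools have a history as well. Fourier analysis of the conjugates near the unit circle goes back to Blanksby and Montgomery \cite{BM}. The quadratic forms in Sections \ref{secmain} and \ref{seczsig} are elementary versions of the regularized adelic energy of Favre and Rivera-Letelier \cite{FRL}; see also Fili \cite{Fi}. An inequality of the type \eqref{repulsion}, which keeps the remaining roots away from the unit circle, is used by Dimitrov and Habegger \cite{DH}. The new step here is to apply the energy inequality to the union of all the bad Galois orbits at once.

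\subsection{Lefschetz numbers on the torus}\hfill\\

If $f:\T^d\to\T^d$ acts on first homology by $A$, then
\[ L(f^n)=\det(I-A^n)=\pm\prod_{k\mid n}\det\Phi_k(A). \]
The Nielsen number of $f^n$ equals $|L(f^n)|$. We need the following criterion from \cite{JL}, which builds on \cite{ABLSS}.

\begin{thm}[Jiang--Llibre]\label{jl}
Suppose that $L(f^n)\neq0$ and that $|L(f^n)|\neq|L(f^{n/q})|$ for every prime $q\mid n$. Then $f$ has a point of least period $n$.
\end{thm}

\subsection{Cyclotomic resultants}\hfill\\

Let $\mu_n^*$ be the set of primitive $n$-th roots of unity, and put
\[ R_n=|\operatorname{Res}(P,\Phi_n)|=\prod_{\zeta\in\mu_n^*}|P(\zeta)|. \]
This is a positive integer. If $\gamma$ is an algebraic integer, then $R_n$ is the absolute value of the norm of $\Phi_n(\gamma)$, so $n\in\U(\gamma)$ exactly when $R_n=1$.

For $z\in\mathbb C$ let $z^*=z$ if $|z|\leq1$, and $z^*=1/\bar z$ otherwise. If $|\zeta|=1$ then $|\zeta-z|=\max(1,|z|)\,|1-z^*\bar\zeta|$. Therefore
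\begin{equation}\label{expansion}
\log R_n=\varphi(n)\,m+\sum_{i=1}^d\sum_{\zeta\in\mu_n^*}\log|1-\gamma_i^*\bar\zeta|
=\varphi(n)\,m+\sum_{i=1}^d\log|\Phi_n(\gamma_i^*)|.
\end{equation}

We need a crude polynomial bound for the bad indices. It comes from linear forms in logarithms, in the following form \cite[Proposition 3.4]{BL}: if $\beta\in\mathbb C$ is algebraic of degree $d$ and height $h$, and is not a root of unity, then for $k\geq1$
\begin{equation}\label{baker}
\log|\beta^k-1|\geq-10^{12}d^4(h+1)\log(k+1).
\end{equation}
The next lemma is the standard argument of Schinzel and Stewart, which we include for completeness.

\begin{lem}\label{crude}
There is an absolute constant $C_0\geq3$ such that $\log R_n\leq 2d\log n$ implies $n\leq C_0d^6$.
\end{lem}

\begin{proof}
Each $\gamma_i^*$ is conjugate to $\gamma$ or to $\gamma^{-1}$, so it has degree $d$ and height $m/d$. Let $\tau$ be the divisor function. Apply \eqref{baker} and the trivial bound $|(\gamma_i^*)^k-1|\leq2$ to the factors of $\Phi_n(x)=\prod_{k\mid n}(x^k-1)^{\mu(n/k)}$. This gives
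\[ \big|\log|\Phi_n(\gamma_i^*)|\big|\ll d^4(m+1)\,\tau(n)\log(n+1). \]
By \eqref{expansion}, the hypothesis and Theorem \ref{dob},
\[ n^{0.9}\ll\frac{\varphi(n)}{\tau(n)\log(n+1)}\ll d^5\Big(1+\frac1m\Big)\ll d^{5.4}. \qedhere\]
\end{proof}

\subsection{On the Euler function}\hfill\\

We use the classical estimates of Chebyshev and Mertens and the classical bounds for $\varphi$ and $\tau$; see \cite{HW}. We also use that the number of $n$ with $\varphi(n)\leq y$ is $O(y)$ \cite{Ba}. It follows that for every finite set $\N$ of positive integers
\begin{equation}\label{count}
|\N|\ll\sqrt N,\qquad\text{where } N=\sum_{n\in\N}\varphi(n).
\end{equation}
Indeed, $O(\sqrt N)$ elements have $\varphi(n)\leq\sqrt N$, and at most $\sqrt N$ elements have $\varphi(n)>\sqrt N$.

\section{Proof of Theorem \ref{main}}\label{secmain}

Fix the parameters
\[ X=C_0d^6,\qquad \eta=X^{-2},\qquad \varepsilon=X^{-5},\qquad \rho=1-\varepsilon. \]
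Note that $\log(1/\varepsilon)\ll\ell$. Two distinct roots of unity of orders at most $X$ are at distance at least $4X^{-2}$. Hence
\begin{equation}\label{gap}
\text{an open disc of radius $\eta$ contains at most one root of unity of order $\leq X$.}
\end{equation}
Say that $n\leq X$ is \textbf{captured at $\infty$} if $|\gamma_i-\zeta|<\eta$ for some $\zeta\in\mu_n^*$ and some $i$ with $|\gamma_i|=1$. In that case $\overline{\gamma_i}\neq\gamma_i$, since $\gamma\neq\pm1$, and $\overline{\gamma_i}$ is just as close to $\bar\zeta$. So each captured integer uses two roots of $P$ on the unit circle, and by \eqref{gap} no root is used for two integers. Therefore
\begin{equation}\label{captured}
\text{at most $r/2$ integers are captured at $\infty$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\gamma=\alpha$. By Lemma \ref{crude}, every element of $\U(\alpha)$ is at most $X$. Remove those captured at $\infty$, and let $\N$ be the remaining set. By \eqref{captured} we have removed at most $r/2$ elements. Since $\log R_n=0$ for $n\in\N$, Proposition \ref{technical} below gives \eqref{mainsum}. By \eqref{count},
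\[ U(\alpha)\leq\frac r2+O\Big(\sqrt d\,\Big(1+\frac{\ell}{m}\Big)\Big). \]
Theorem \ref{dob} gives $\ell/m\ll\ell^4$. If $\alpha$ is not reciprocal, then $r=0$ and Theorem \ref{smyth} gives $\ell/m\ll\ell$.
\end{proof}

\noindent The work is in the next statement, which does not require $\gamma$ to be an algebraic integer.

\begin{prop}\label{technical}
Let $\N$ be a set of positive integers, each at most $X$ and none captured at $\infty$. Put $N=\sum_{n\in\N}\varphi(n)$. Then
\[ \sum_{n\in\N}\log R_n\geq Nm-O\Big(\sqrt{Nd\,\ell\,(m+\ell)}+d(m+\ell)\Big). \]
In particular, if $\sum_{n\in\N}\log R_n\ll\sqrt{Nd\,\ell\,(m+\ell)}$, then $N\ll d(1+\ell/m)^2$.
\end{prop}

\noindent The second assertion follows from the first: it gives $N\ll d\ell(m+\ell)/m^2$ or $N\ll d(m+\ell)/m$, according to which error term is larger.

To prove the first assertion we may assume that $\N$ is not empty. Let $F=\prod_{n\in\N}\Phi_n$, and let $Z$ be its set of roots. Then $F$ has simple roots, degree $N\leq X^2$, and $m(F)=0$. For a real polynomial $G$ with roots $z_1,\dots,z_D$ define the power sums
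\[ S_\nu(G)=(z_1^*)^\nu+\dots+(z_D^*)^\nu. \]
They are real, because the roots are permuted by complex conjugation. Expanding the logarithm, we have
\begin{equation}\label{sigma}
\Sigma:=\sum_{\nu\geq1}\frac{\rho^\nu}{\nu}S_\nu(P)S_\nu(F)=-\sum_{i=1}^d\sum_{\zeta\in Z}\log|1-\rho\gamma_i^*\bar\zeta|.
\end{equation}
Proposition \ref{technical} is the combination of the following two estimates.

\begin{prop}\label{smooth}
We have $|\Sigma|\ll\sqrt{Nd\,\ell\,(m+\ell)}$.
\end{prop}

\begin{prop}\label{unsmooth}
We have $\sum_{n\in\N}\log R_n\geq Nm-\Sigma-O(d(m+\ell))$.
\end{prop}

\noindent Both rest on one lemma. Put
\[ W(G)=\sum_{\nu\geq1}\frac{\rho^\nu}{\nu}S_\nu(G)^2. \]

\begin{lem}\label{energy}
Let $G\in\Z[x]$ have degree $1\leq D\leq X^2$ and distinct nonzero roots $z_1,\dots,z_D$. Let $J$ be the set of $i$ such that $|z_i|\neq1$ and $1/\overline{z_i}$ is a root of $G$. Then
\[ W(G)+\log|\disc G|+\sum_{i\in J}\log\frac1{1-|z_i^*|^2}\ll D\,(m(G)+\ell). \]
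All three terms on the left are non-negative, so each satisfies this bound.
\end{lem}

\begin{proof}
Put
\[ \delta_{ij}=\frac{|z_i-z_j|}{\max(1,|z_i|)\max(1,|z_j|)}. \]
By the definition of the discriminant,
\begin{equation}\label{discid}
\log|\disc G|=(2D-2)\,m(G)+\sum_{i\neq j}\log\delta_{ij}.
\end{equation}
The discriminant is a nonzero integer, so this is non-negative.

We claim that $|1-z_i^*\overline{z_j^*}|\geq\delta_{ij}$. If exactly one of $z_i,z_j$ lies outside the closed unit disc, the two sides are equal. Otherwise $\delta_{ij}=|z_i^*-z_j^*|$, and the claim follows from the identity
\[ |1-u\bar v|^2-|u-v|^2=(1-|u|^2)(1-|v|^2). \]
Next, for $|u|\leq1$ we have
\begin{equation}\label{kernel}
|1-\rho u|\geq\varepsilon\qquad\text{and}\qquad|1-\rho u|\geq\rho\,|1-u|.
\end{equation}
The second inequality holds because $1-\rho u=\varepsilon+\rho(1-u)$ and $\operatorname{Re}(1-u)\geq0$.

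Now write
\[ W(G)=-\sum_{i,j}\log|1-\rho z_i^*\overline{z_j^*}|. \]
Call $(i,j)$ a mirror pair if $i\in J$ and $z_j=1/\overline{z_i}$. For such a pair $i\neq j$ and $\delta_{ij}=1-|z_i^*|^2$. There are at most $2D$ diagonal or mirror pairs, and each contributes at most $\log(1/\varepsilon)$ by \eqref{kernel}. Every other pair contributes at most
\[ \log(1/\rho)-\log\delta_{ij}\leq2\varepsilon-\log\delta_{ij}. \]
Hence
\[ W(G)\leq2D\log(1/\varepsilon)+2\varepsilon D^2-\sum_{i\neq j}\log\delta_{ij}+\sum_{i\in J}\log(1-|z_i^*|^2). \]
Substitute \eqref{discid}, and use $\varepsilon D\leq1$ and $\log(1/\varepsilon)\ll\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
By Cauchy--Schwarz, $\Sigma^2\leq W(P)W(F)$. Lemma \ref{energy} gives $W(P)\ll d(m+\ell)$ and $W(F)\ll N\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unsmooth}]
Let $G=P$ if $\gamma$ is reciprocal, and $G(x)=P(x)\cdot x^dP(1/x)$ otherwise. In both cases $G$ has distinct nonzero roots, $\deg G\leq2d$ and $m(G)\leq2m$. Moreover $1/\overline{\gamma_i}$ is a root of $G$ for every $i$. Lemma \ref{energy} gives
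\begin{equation}\label{repulsion}
\sum_{|\gamma_i|\neq1}\log\frac2{1-|\gamma_i^*|^2}\ll d(m+\ell).
\end{equation}

In view of \eqref{expansion} and \eqref{sigma}, we must compare $\log|1-u|$ with $\log|1-\rho u|$, where $u=\gamma_i^*\bar\zeta$ and $\zeta\in Z$. Note that $|1-u|=|\gamma_i^*-\zeta|$ and $|1-\rho u|\leq|1-u|+\varepsilon$. There are two cases.\\

\noindent 1) $|1-u|\geq\eta$. Then
\[ \log|1-u|\geq\log|1-\rho u|-\varepsilon/\eta. \]
The total loss from these pairs $(i,\zeta)$ is at most $dN\varepsilon/\eta\leq1$.\\

\noindent 2) $|1-u|<\eta$. Then $|\gamma_i|\neq1$, because no element of $\N$ is captured at $\infty$. We have $|1-\rho u|<1$ and $|1-u|\geq1-|\gamma_i^*|\geq\frac12(1-|\gamma_i^*|^2)$. Therefore
\[ \log|1-u|\geq\log|1-\rho u|-\log\frac2{1-|\gamma_i^*|^2}. \]
By \eqref{gap}, this case occurs for at most one $\zeta$ for each $i$. So \eqref{repulsion} bounds the total loss.\\

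\noindent Summing over all pairs $(i,\zeta)$ proves the proposition.
\end{proof}

\section{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary \ref{stewart}]
If $\alpha$ is not a root of unity, then $E_0(\alpha)\leq U(\alpha)$ and Theorem \ref{main} applies. Suppose that $\alpha$ is a root of unity of order $k\geq3$, so that $d=\varphi(k)$. The number $\alpha^j-1$ fails to be a unit exactly when the order of $\alpha^j$ is $1$ or a prime power. Hence
\begin{equation}\label{torsion}
E_0(\alpha)=k/q-1,
\end{equation}
where $q$ is the largest prime power dividing $k$. Since $k$ divides $\operatorname{lcm}(1,\dots,q)$, we have $q\gg\log k$. Also $d\leq k\ll d\log\ell$. So $E_0(\alpha)\ll d\log\ell/\ell$, which is below $d/2$ for large $d$. This proves the first assertion.

A reciprocal number other than $\pm1$ has even degree, since inversion permutes its conjugates without fixed points. Roots of unity are reciprocal. So for odd $d\geq5$ the non-reciprocal case of Theorem \ref{main} applies to every $\alpha$. The lower bound is proved in the appendix.
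\end{proof}

\begin{remark}
Let $k$ be the product of the primes up to a prime $q$, and let $d=\varphi(k)$. Then $q\asymp\log d$ and $k/d\asymp\log q$. So \eqref{torsion} gives $e(d)\gg d\log\log d/\log d$ for these $d$, as stated in the introduction.
\end{remark}

\begin{proof}[Proof of Corollary \ref{torus}]
Choose a nonzero eigenvalue $\alpha$ of $A$. It is an algebraic integer of degree at most $d$, and it is not a root of unity. No $L(f^n)$ vanishes. If $n$ is a missing period, then Theorem \ref{jl} gives a prime $q\mid n$ with $|L(f^n)|=|L(f^{n/q})|$. The quotient $L(f^n)/L(f^{n/q})$ is an integer multiple of $\det\Phi_n(A)$, so $\det\Phi_n(A)=\pm1$. Hence $\Phi_n(\alpha)$ is a unit, and all missing periods lie in $\U(\alpha)$.

The bounds on their number now follow from Theorem \ref{main}. If no eigenvalue has modulus one, then $r=0$. In that case \eqref{mainsum} and Theorem \ref{dob} give $\varphi(n)\ll d\ell^8$ for all $n\in\U(\alpha)$, and so $n\ll d\ell^9$.
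\end{proof}

\section{Proof of Theorem \ref{zsig}}\label{seczsig}

For each prime $p$, regard $\overline\Q$ as a subfield of $\overline\Q_p$, with valuation $v_p$ normalized by $v_p(p)=1$. Say that $n$ is \textbf{captured at $p$} if $p\mid n$ and
\[ v_p(\gamma_i-\zeta)>\frac1{p-1} \]
for some $i$ and some $\zeta\in\mu_n^*$. Call $n$ \textbf{ordinary} if $\gamma^n-1$ has no primitive divisor and $n$ is not captured at any prime.

\begin{proof}[Proof of Theorem \ref{zsig}]
By Proposition \ref{pcaptured} below, $O(d/\sqrt{\log\ell})$ integers are captured at some prime. It remains to count the ordinary integers. By Proposition \ref{ordinary}(1) and Lemma \ref{crude}, they are all at most $X$. Remove those captured at $\infty$, of which there are at most $r/2$, and let $\N$ be the remaining set. Propositions \ref{ordinary}(2) and \ref{technical} give $N\ll d(1+\ell/m)^2$. By \eqref{count} and Theorem \ref{dob},
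\[ |\N|\ll\sqrt d\,\ell^4\ll d/\sqrt{\log\ell}. \qedhere\]
\end{proof}

\begin{prop}\label{ordinary}
\hfill
\begin{enumerate}
\item If $n$ is ordinary, then $\log R_n\leq2d\log n$.
\item If $\N$ is a set of ordinary integers, each at most $X$, and $N=\sum_{n\in\N}\varphi(n)$, then
\[ \sum_{n\in\N}\log R_n\ll\sqrt{Nd\,\ell\,(m+\ell)}. \]
\end{enumerate}
\end{prop}

\begin{prop}\label{pcaptured}
The number of pairs $(p,n)$ such that $n$ is captured at $p$ is $O(d/\sqrt{\log\ell})$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{ordinary}]
Let $I_p$ be the set of roots of $P$ with $v_p\geq0$, and write $v_p^-=\min(0,v_p)$. By Gauss's lemma, $v_p(a)=-\sum_iv_p^-(\gamma_i)$. Therefore
\begin{equation}\label{pres}
v_p(R_n)=\sum_{x\in I_p}\sum_{\zeta\in\mu_n^*}v_p(x-\zeta),
\end{equation}
and
\begin{equation}\label{pdisc}
v_p(\disc P)=\sum_{i\neq j}\Big(v_p(\gamma_i-\gamma_j)-v_p^-(\gamma_i)-v_p^-(\gamma_j)\Big)\geq\sum_{\substack{x,y\in I_p\\x\neq y}}v_p(x-y),
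\end{equation}
since every term of the middle sum is non-negative.

For finite sets $Y,Y'$ of integral elements of $\overline\Q_p$, define
\[ \langle Y,Y'\rangle_p=\sum_{x\in Y}\sum_{y\in Y'}\min\Big(v_p(x-y),\frac1{p-1}\Big)
=\int_0^{1/(p-1)}\sum_{B}|Y\cap B|\,|Y'\cap B|\,dt. \]
Here, for each $t$, the set $B$ runs over the classes of the equivalence relation $v_p(x-y)>t$. The integral formula shows that the pairing satisfies the Cauchy--Schwarz inequality.

Let $n$ be ordinary. Suppose that $p\mid R_n$ and $p\nmid n$. By \eqref{pres}, some $\gamma_i$ has the same residue as some $\zeta\in\mu_n^*$, and this residue has order $n$. The embedding $\gamma\mapsto\gamma_i$ then determines a primitive divisor of $\gamma^n-1$, which is a contradiction. So every prime factor of $R_n$ divides $n$. Since $n$ is not captured at these primes, \eqref{pres} gives
\begin{equation}\label{plog}
\log R_n=\sum_{p\mid n}\langle I_p,\mu_n^*\rangle_p\,\log p.
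\end{equation}

(1) Let $p\mid n$ and $x\in I_p$. Choose $\zeta_0\in\mu_n^*$ maximizing $v_p(x-\zeta_0)$. Then $v_p(x-\zeta)\leq v_p(\zeta_0-\zeta)$ for all $\zeta\in\mu_n^*$. The product of $\zeta_0-\zeta$ over all $n$-th roots of unity $\zeta\neq\zeta_0$ is $n\zeta_0^{-1}$. Hence
\[ \langle\{x\},\mu_n^*\rangle_p\leq\frac1{p-1}+v_p(n)\leq2v_p(n). \]
Summing over $x$ and $p$ proves (1).

(2) We may assume that $\N$ is not empty. Let $F=\prod_{n\in\N}\Phi_n$ and let $Z$ be its set of roots. By \eqref{plog} and Cauchy--Schwarz,
\[ \sum_{n\in\N}\log R_n\leq\sum_{p\leq X}\langle I_p,Z\rangle_p\log p
\leq\Big(\sum_{p\leq X}\langle I_p,I_p\rangle_p\log p\Big)^{1/2}\Big(\sum_{p\leq X}\langle Z,Z\rangle_p\log p\Big)^{1/2}. \]
Separating the diagonal terms, and using \eqref{pdisc} and its analogue for $F$, we get
\[ \langle I_p,I_p\rangle_p\leq v_p(\disc P)+\frac d{p-1},\qquad\langle Z,Z\rangle_p\leq v_p(\disc F)+\frac N{p-1}. \]
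Mertens's estimate gives $\sum_{p\leq X}\frac{\log p}{p-1}\ll\ell$. Lemma \ref{energy} gives $\log|\disc P|\ll d(m+\ell)$ and $\log|\disc F|\ll N\ell$. So the two sums under the square roots are $O(d(m+\ell))$ and $O(N\ell)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pcaptured}]
Distinct roots of unity satisfy $v_p(\zeta-\zeta')\leq1/(p-1)$. Hence for each $i$ there is at most one root of unity $\zeta$ with $v_p(\gamma_i-\zeta)>1/(p-1)$. This relation is preserved by $\operatorname{Gal}(\overline\Q_p/\Q_p)$. So an integer $n$ captured at $p$ uses at least $[\Q_p(\mu_n^*):\Q_p]$ roots of $P$, and different integers use different roots.

Write $n=p^ks$ with $k\geq1$ and $p\nmid s$, and let $t$ be the order of $p$ modulo $s$. The degree above is $\varphi(p^k)\,t$. Thus
\begin{equation}\label{budget}
\sum_{n\text{ captured at }p}\varphi(p^k)\,t\leq d.
\end{equation}
In particular only primes $p\leq d+1$ capture anything, each captures at most $d/(p-1)$ integers, and $k\ll\ell$. We may therefore assume that $d$ is large. Put $T=\ell\sqrt{\log\ell}$. There are two kinds of pairs.\\

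\noindent 1) $t\log p>T$. By \eqref{budget}, the number of these pairs is at most
\[ \sum_{p\leq d+1}\frac{d\log p}{(p-1)\,T}\ll\frac{d\,\ell}{T}=\frac d{\sqrt{\log\ell}}. \]

\noindent 2) $t\log p\leq T$. Given $p$, there are $O(\ell T)$ choices for $(k,t)$. The integer $s$ divides $p^t-1\leq e^T$, so the divisor bound leaves $\exp(O(T/\log T))$ choices for $s$. Since $T/\log T\leq\ell/\sqrt{\log\ell}$, each prime occurs in at most $d^{\theta}$ such pairs, where $\theta=C_1/\sqrt{\log\ell}$ and $C_1$ is absolute. As $d$ is large, $\theta\leq1/4$. The primes $p\leq d^{1-2\theta}$ contribute at most $d^{1-\theta}$ pairs. By Mertens's estimate, the larger primes contribute at most
\[ \sum_{d^{1-2\theta}<p\leq d+1}\frac d{p-1}\ll d\Big(\theta+\frac1{\log d}\Big). \]
Both quantities are $O(d/\sqrt{\log\ell})$.
\end{proof}

We expect that the term $r/2$ in Theorem \ref{main} is not needed.

\begin{conj}
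If $\alpha\neq0$ is an algebraic integer of degree $d$ and not a root of unity, then $U(\alpha)\leq d^{1/2+o(1)}$.
\end{conj}

\noindent By the proof of Theorem \ref{main}, only the elements of $\U(\alpha)$ captured at $\infty$ remain to be counted. Excluding them seems to need a simultaneous approximation result for the arguments of many conjugates, and we have no such result.

\appendix

\section{Non-reciprocal examples}

We give a variant of the lower bound of \cite{MPV} that produces non-reciprocal numbers in every degree $d\geq5$.

Let $H\in\Z[x]$ be monic of degree $D\leq d-3$, and put $k=d-D-1\geq2$. Consider
\[ P_t(x)=x^k(x-t)H(x)+1. \]
This polynomial is linear in $t$, and its coefficients $x^{k+1}H+1$ and $-x^kH$ are coprime. So it is irreducible in $\Q[t,x]$. By Hilbert's irreducibility theorem, $P_t$ is irreducible for infinitely many $t\in\Z$. The coefficient of $x$ in $P_t$ is zero, while the coefficient of $x^{d-1}$ is nonzero for all but one $t$. So we can choose $t$ for which a root $\alpha$ of $P_t$ is a non-reciprocal unit of degree $d$. In particular $\alpha$ is not a root of unity, and it has no conjugate on the unit circle. The identity $\alpha^k(\alpha-t)H(\alpha)=-1$ shows that $H(\alpha)$ is a unit.

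Take $H=\Phi_1\Phi_2\cdots\Phi_n$, with $n$ as large as possible subject to $D\leq d-3$. Since $D=3n^2/\pi^2+O(n\log 2n)$, we obtain
\[ U(\alpha)\geq E(\alpha)\geq E_0(\alpha)\geq n=\pi\sqrt{d/3}+O(\log d). \]
This proves the lower bound in Corollary \ref{stewart}.

The companion matrix of $P_t$ defines an Anosov automorphism $f$ of $\T^d$, and $f^j$ has exactly $|L(f^j)|$ fixed points. With the above choice of $H$ we have $|L(f^j)|=1$ for $j\leq n$, so $2,\dots,n$ are all missing periods. With $H=x^{d-3}-1$ instead, $d-3$ is a missing period. Hence the last two bounds in Corollary \ref{torus} are optimal up to powers of $\log d$.

\end{document}
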